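\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{subsection}

\newtheorem{propo}{Proposition}[section]
\newtheorem{theor}[propo]{Theorem}
\newtheorem{lemma}[propo]{Lemma}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Simple loops in surfaces and Dirac's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Skein algebras quantize Goldman's Lie bracket of loops to first order in the quantum parameter. We prove that for simple loops in a surface with boundary there are no higher corrections: the Lie algebra generated by the simple loops and their powers embeds, undeformed, in the HOMFLYPT skein algebra. Its unoriented part maps to the Kauffman bracket skein algebra and gives rise to Lie algebra representations on the Witten--Reshetikhin--Turaev spaces. Turaev's cobracket obstructs the extension of our construction to other loops.
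\end{abstract}

\maketitle

\section{Introduction}

Goldman \cite{Go} showed that the Poisson brackets of trace functions on the moduli spaces of a surface are governed by a Lie bracket of loops. Turaev \cite{Tu2} added a Lie cobracket and quantized both operations by means of skein algebras. In such a quantization, Dirac's rule, which asks that brackets become commutators, is only required to hold to first order. In general it does fail at higher orders. For the closed torus, the structure constants of Goldman's bracket turn into quantum integers, see Frohman and Gelca \cite{FG} and Morton and Samuelson \cite{MS}. One may therefore expect the simple loops in other surfaces to generate, in the skein algebra, a more complicated deformation of a Lie algebra of loops. We show that once the surface has a boundary, they generate no deformation at all. As in Turaev's work on star-fillings \cite{Tu4}, we study the brackets through the crossings of loops with a fixed finite system of arcs.

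Let $\Gamma$ be a compact connected oriented surface with $\partial\Gamma\neq\emptyset$. Let $M=M(\Gamma)$ be the $\QQ$-vector space whose basis is the set of free homotopy classes of non-contractible loops in~$\Gamma$. We use the same letter for a loop and its class, and let contractible loops represent $0\in M$. For transversal loops $a,b$, Goldman's bracket is
$$[a,b]=\sum_{p\in a\cap b}\varepsilon_p(a,b)\,a_pb_p,$$
where $\varepsilon_p(a,b)=\pm1$ is the intersection sign and $a_p,b_p$ are the loops $a,b$ based at~$p$. A \emph{simple loop} is an embedded oriented non-contractible circle. We denote by $\s=\s(\Gamma)$ the Lie subalgebra of $M$ generated by the classes $\alpha^n$, where $\alpha$ is a simple loop and $n\geq1$. Its elements typically involve loops with many self-intersections.

Set $F=\QQ(q,v)$, $\{n\}=q^n-q^{-n}$, and $z=\{1\}$. The \emph{HOMFLYPT skein algebra} $S=S(\Gamma)$ is spanned over $F$ by the oriented link diagrams in $\Gamma$, considered up to isotopy and the second and third Reidemeister moves. There are three further relations:
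\begin{itemize}
\item $D_+-D_-=zD_0$, where $D_+,D_-,D_0$ have, at one place, a positive crossing, a negative crossing, and the oriented smoothing;
\item a positive (negative) curl may be replaced by the factor $v^{-1}$ (by $v$);
\item a small circle may be replaced by the factor $(v^{-1}-v)/z$.
\end{itemize}
The product $DD'$ is obtained by placing $D$ over $D'$. The multiples of the empty diagram are called \emph{scalars}. For $n\geq 1$, Morton's \emph{power sum} $P_n$ is the element of the skein algebra of the annulus given by
$$P_n=\frac{z}{\{n\}}\sum_{i=0}^{n-1}\big(\text{the closure of the braid }\sigma_1\cdots\sigma_i\,\sigma_{i+1}^{-1}\cdots\sigma_{n-1}^{-1}\big).$$
Placing $P_n$ along a simple loop $\alpha$, we get $P_n(\alpha)\in S$. Thus $P_1(\alpha)$ is just the diagram~$\alpha$. We regard $S$ and $S/F$ as Lie algebras under the commutator.

\begin{theor}\label{main}
The formula $\alpha^n\mapsto n\,P_n(\alpha)/\{n\}$ extends to an injective homomorphism of Lie algebras $\s\otimes F\to S/F$.
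\end{theor}

In particular, a Lie polynomial with rational coefficients in simple loops $\alpha_1,\dots,\alpha_m$ vanishes in Goldman's Lie algebra if and only if the same polynomial in $\alpha_1/z,\dots,\alpha_m/z$ is a scalar in the skein algebra. The scalars can be removed, and this leads to the following theorem.

\begin{theor}\label{envelop}
The subalgebra of $S$ generated by the diagrams lying in embedded annuli is isomorphic to $U(\s)\otimes F$, where $U(\s)$ is the enveloping algebra of $\s$ over~$\QQ$.
\end{theor}

For the closed torus, the analogous subalgebra is the whole skein algebra. By \cite{MS}, it is the enveloping algebra of a Lie algebra depending on~$q$. Theorem~\ref{envelop} is a counterpart of this result for all surfaces with boundary, and here the parameters $q,v$ disappear from the answer.

We next turn to unoriented loops. Let $\s^+\subset\s$ be the Lie subalgebra generated by the elements $\alpha^n+\alpha^{-n}$. It lies in the Lie algebra of unoriented loops, which goes back to Wolpert \cite{Wo} and Goldman \cite{Go}; see also \cite{CK}. Let $\K=\K(\Gamma)$ be the Kauffman bracket skein algebra of $\Gamma$ over $\QQ(A)$. Let $T_n$ be the polynomial defined by $T_n(t+t^{-1})=t^n+t^{-n}$.

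\begin{theor}\label{kauffman}
The formula $\alpha^n+\alpha^{-n}\mapsto n\,T_n(\alpha)/(A^n-A^{-n})$ extends to a homomorphism of Lie algebras $\s^+\to\K/\QQ(A)$. After adding suitable scalars, it extends to a surjective homomorphism of algebras $U(\s^+)\otimes\QQ(A)\to\K$.
\end{theor}

This theorem survives specialization to roots of unity. The curve operators on the Witten--Reshetikhin--Turaev spaces of a closed surface therefore satisfy, up to scalars and at every level, the classical Lie relations of the punctured surface (Theorem~\ref{wrt}).

To describe the mechanism behind these theorems, consider a path $b$ joining two distinct points of $\partial\Gamma$. Lift $b$ to $\Gamma\times[0,1]$ so that its height increases. A trivialization of the tangent bundle of $\Gamma$ allows us to normalize this lift so that its skein class $\langle b\rangle$ depends only on the homotopy class of~$b$ (Section~\ref{ascending}). Goldman's formula defines an action $(x,b)\mapsto x\cdot b$ of $M$ on linear combinations of paths, introduced by Kawazumi and Kuno \cite{KK1}. We say that $X\in S$ \emph{quantizes} $x\in M\otimes F$ if
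$$X\langle b\rangle-\langle b\rangle X=\langle x\cdot b\rangle\quad\text{for all paths } b.$$
Let $\nu:M\to M\otimes M$ be Turaev's cobracket, recalled in Section~\ref{selfint}.

\begin{theor}\label{cobracket}
The elements of $M$ admitting a quantization form a Lie subalgebra $\mathfrak q\subset M$, and the quantization of each of them is unique up to adding a scalar. We have
$$\s\subset\mathfrak q\subset\operatorname{Ker}\nu.$$
\end{theor}

We do not know whether either inclusion is an equality. Turaev \cite{Tu2} asked whether a loop with zero cobracket must be a power of a simple loop, and Chas \cite{Ch} found counterexamples. The equality $\s=\operatorname{Ker}\nu$ would be a natural substitute for that statement.

Our local input is Morton's formula for the commutator of $P_n$ with a single strand \cite{Mo1}, \cite{Mo2}, which is also used in \cite{MS}. Tsuji \cite{Ts} used commutators with tangles to describe the action of Dehn twists on completed skein modules; for recent work on the completed algebras see \cite{KT}. The homotopy skein algebras of \cite{HP}, \cite{Tu2} are enveloping algebras of Lie algebras of loops, but in them a component is allowed to cross itself freely. No such relation is imposed here.

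Sections \ref{loops}--\ref{lifts} treat loops, skein modules, and the ascending lifts of paths, and Section~\ref{brac} treats the Kauffman bracket. We deduce Theorems \ref{main}--\ref{cobracket} in Section~\ref{proofs}, which ends with a discussion of closed surfaces and an example.

\section{Loops and paths}\label{loops}

\subsection{Basics}\label{basics}
By a \emph{path} we mean a path in $\Gamma$ whose endpoints are two distinct points of $\partial\Gamma$. Homotopies of paths fix the endpoints. A path is \emph{generic} if it is an immersion, meets $\partial\Gamma$ only at its endpoints, and has only double transversal self-intersections. An \emph{arc} is an embedded generic path. For a loop $a$ transversal to a path $b$, set
$$a\cdot b=\sum_{p\in a\cap b}\varepsilon_p(a,b)\,b_{<p}\,a_p\,b_{>p},$$
where $b_{<p}$ and $b_{>p}$ are the parts of $b$ before and after~$p$.

Attaching a band to $\Gamma$ at the endpoints of $b$, we get an oriented surface $\widehat\Gamma$ with non-void boundary. The core of the band closes $b$ into a loop~$\widehat b$. We have $\pi_1(\widehat\Gamma)=\pi_1(\Gamma)*\ZZ$. Hence $M(\Gamma)$ embeds in $M(\widehat\Gamma)$, and non-homotopic paths with the given endpoints close into distinct basis vectors of $M(\widehat\Gamma)$, none of which lies in $M(\Gamma)$. The closure of $a\cdot b$ is $[a,\widehat b\,]$. So $x\cdot b$ is well defined for $x\in M$ and for linear combinations $b$ of homotopy classes of paths, and the Jacobi identity gives
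\begin{equation}\label{action}
x\cdot(y\cdot b)-y\cdot(x\cdot b)=[x,y]\cdot b.
\end{equation}

\subsection{A system of arcs}\label{system}
Present $\Gamma$ as a regular neighborhood of a wedge $G$ of $k\geq0$ circles. Let $e_1,\dots,e_k$ be disjoint arcs cutting $\Gamma$ into a disk, where $e_i$ meets $G$ transversely at one point $o_i$ of the $i$-th circle. We keep this notation for the rest of the paper.

\begin{lemma}\label{faithful}
If $x\in M$ and $x\cdot e_i=0$ for all $i$, then $x=0$. The same holds after any extension of the field of coefficients.
\end{lemma}

\begin{proof}
Represent each class occurring in $x$ by an immersed loop in~$G$. The terms of $x\cdot e_i$ correspond to the passages of these loops through~$o_i$. Identify the homotopy classes of paths having the endpoints of $e_i$ with the elements of $\pi_1(G,o_i)$. The term of a passage $p$ of a loop $a$ is then $\pm a_p$, and $a_p$ is a reduced path in~$G$. A reduced path in a graph is determined by its homotopy class. So this class determines both the free homotopy class of $a$ and the direction in which $a_p$ leaves $o_i$, that is, the sign of the term. Thus no terms cancel. It remains to note that a non-contractible loop in $G$ passes through some~$o_i$.
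\end{proof}

\subsection{Self-intersections}\label{selfint}
Let $a$ be an immersed loop with only double transversal self-intersections, and let $\#a$ be the set of these points. Order the two tangent vectors of $a$ at $r\in\#a$ so that they form a positive basis. Let $a_r^1,a_r^2$ be the loops which leave $r$ along the first, respectively the second, vector and follow $a$ until they first return to~$r$. Turaev's cobracket \cite{Tu2} is the linear map given by
$$\nu(a)=\sum_{r\in\#a}\big(a_r^1\otimes a_r^2-a_r^2\otimes a_r^1\big)\in M\otimes M.$$

The smoothing of a generic path $b$ at a self-intersection $r\in\#b$ produces a loop $b^r$ and a path~$b_r$. Let $\eta_r$ be the sign of the basis formed by the tangent vectors at the second and at the first passage through $r$, in this order. Set
$$\mu(b)=\sum_{r\in\#b}\eta_r\,b^r\otimes b_r,$$
where $b^r$ is viewed as an element of~$M$. The next lemma is a special case of a compatibility formula of Kawazumi and Kuno \cite{KK2}.

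\begin{lemma}\label{munu}
Let $e$ be an arc and let $a$ be a loop as above, in general position with respect to~$e$. For $p\in a\cap e$, let $b(p)$ be the generic path obtained by smoothing $a\cup e$ at~$p$. Then
$$\sum_{p\in a\cap e}\varepsilon_p(a,e)\,\mu(b(p))=-\sum_{r\in\#a}\big(a_r^1\otimes (a_r^2\cdot e)-a_r^2\otimes (a_r^1\cdot e)\big).$$
\end{lemma}

\begin{proof}
The self-intersections of $b(p)$ are the points of $\#a$ and the points of $a\cap e$ other than~$p$. Suppose that $p,p'\in a\cap e$ and that $p$ precedes $p'$ on~$e$. Smoothing $b(p)$ at $p'$ and smoothing $b(p')$ at $p$ give the same loop and the same path. In the first case the second passage is along $e$, and $\eta_{p'}=-\varepsilon_{p'}(a,e)$. In the second case it is along $a$, and $\eta_p=\varepsilon_p(a,e)$. So these two contributions cancel.

Now let $r\in\#a$. If $p$ lies on $a_r^2$, then the loop cut off from $b(p)$ at $r$ is $a_r^1$, and $\eta_r=-1$. The sum over all such $p$ is $-a_r^1\otimes(a_r^2\cdot e)$. If $p$ lies on $a_r^1$, then the loop is $a_r^2$ and $\eta_r=1$. These points contribute $a_r^2\otimes(a_r^1\cdot e)$.
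\end{proof}

\section{Skein modules}\label{skein}

\subsection{Basics}
Given two distinct points of $\partial\Gamma$, consider the diagrams consisting of a path from the first point to the second and of any number of loops. The relations defining $S$ turn their span into the \emph{relative skein module}. It is a bimodule over $S$, which acts by placing diagrams over and under. We write $[X,Y]=XY-YX$ also when $Y$ lies in this module. Closing the path along a band gives a bimodule map $Y\mapsto\widehat Y$ to $S(\widehat\Gamma)$.

Switching all crossings and substituting $q\mapsto q^{-1}$, $v\mapsto v^{-1}$ preserves the relations. This defines the \emph{mirror involution} $X\mapsto\overline X$ of $S$ and of the relative modules. It reverses products.

The closure of a braid in which each generator occurs exactly once, with exponent $\pm1$, does not depend on the order of the factors. It is also unchanged by the substitution $\sigma_j\mapsto\sigma_{n-j}$, which is a conjugation. Consequently, $\overline{P_n}=P_n$, and $P_n$ is invariant under the half-turn of the thickened annulus about its core.

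\subsection{The classical limit}\label{limit}
Let $u$ be a variable, let $R=\QQ(u)[[h]]$, and let $K=R[h^{-1}]$. We embed $F$ in $K$ via $q=e^{h/2}$ and $v=e^{-uh/2}$. Then $z\equiv h \pmod{h^2}$, and $(v^{-1}-v)/z$ is an element of $R$ congruent to $u$ modulo~$h$. So the skein algebra $S_R$ is defined over $R$, and $S_R\otimes_RK=S\otimes_FK$. We denote the latter algebra by~$S_K$. The mirror involution extends to $S_R$ and $S_K$ via $h\mapsto-h$.

Modulo $h$, the relations allow us to switch crossings and to remove curls. Hence $S_R/hS_R$ is the polynomial algebra over $\QQ(u)$ whose variables are the basis vectors of~$M$. A contractible loop becomes the constant~$u$. The image of $Y\in S_R$ in this algebra is the \emph{symbol} of~$Y$. Switching the crossings between two diagrams one at a time, we see that $[Y,Y']\in hS_R$. The symbol of $h^{-1}[Y,Y']$ is the Poisson bracket of the symbols of $Y$ and $Y'$ determined by Goldman's formula, cf.\ \cite{Tu2}.

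The following lemma is a version of a theorem of Przytycki \cite{Pr}. We include a proof because $z$ is not invertible in~$R$.

\begin{lemma}\label{free}
The $R$-module $S_R$ is free.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the $R$-linear category of oriented tangle diagrams in a square modulo our relations. Each module of morphisms in $\mathcal C$ is free, with one basis tangle for each pairing of the incoming and outgoing endpoints. Indeed, these tangles span by the usual reduction to descending diagrams, and they are independent over $K$, see \cite{Br}. Thus $\mathcal C/h$ is the oriented Brauer category over $\QQ(u)$ with loop value~$u$. Since $u$ is not an integer, the additive Karoubi envelope of $\mathcal C/h$ is semisimple, and its simple objects have only scalar endomorphisms \cite[Section~10]{De}. Idempotents lift over the complete ring~$R$. So, in the additive Karoubi envelope of $\mathcal C$, every object is a finite direct sum of objects $V_\lambda$ such that $\Hom(V_\lambda,V_\lambda)=R$ and $\Hom(V_\lambda,V_{\lambda'})=0$ for $\lambda\neq\lambda'$.

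Cutting $\Gamma$ along $e_1,\dots,e_k$ presents $S_R$ as the coend, over $k$ objects of $\mathcal C$ placed on the cuts, of the modules of tangles in a disk. This is the excision property of skein modules, see \cite{Co}. A coend is unchanged by passing to the additive Karoubi envelope. Therefore $S_R$ is the direct sum, over all $(\lambda_1,\dots,\lambda_k)$, of the modules of tangles in the disk with the objects $V_{\lambda_i}$ on the cuts. Each of these is a direct summand of a free module of finite rank over the local ring $R$, and so is free.
\end{proof}

Thus $S_R\subset S_K$, and elements of $S_R$ with linearly independent symbols are linearly independent over~$K$. The empty diagram has non-zero symbol, so it is part of a basis of~$S_R$. It follows that any non-scalar $X\in S_K$ can be written as
\begin{equation}\label{expand}
X=c+h^mY,\qquad c\in K,\quad m\in\ZZ,\quad Y\in S_R,
\end{equation}
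where the symbol of $Y$ is not constant. Let $\Gamma_i$ be the surface obtained by attaching a band to $\Gamma$ at the endpoints of~$e_i$.

\begin{lemma}\label{detect}
Let $Y\in S_R$ have symbol $f$. The symbol of $h^{-1}[Y,\widehat e_i]\in S_R(\Gamma_i)$ is
$$\sum_y\frac{\partial f}{\partial y}\;\widehat{y\cdot e_i},$$
where $y$ runs over the basis of~$M$. If $f$ is not constant, this symbol is non-zero for some~$i$.
\end{lemma}

\begin{proof}
The formula is the Leibniz rule for the Poisson bracket. By Section~\ref{basics}, the closures of paths are distinct variables not occurring in~$f$. So, if all the symbols in question vanish, then $\sum_y\partial f/\partial y\otimes (y\cdot e_i)=0$ for all~$i$. Lemma~\ref{faithful} gives $\partial f/\partial y=0$ for all~$y$.
\end{proof}

\subsection{A trace}\label{tracesec}
By a \emph{normalized trace} on an algebra over a field we mean a linear functional which vanishes on all commutators and takes the value $1$ on the unit.

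\begin{lemma}\label{trace}
The algebra $S$ has a normalized trace.
\end{lemma}

\begin{proof}
We must show that $1$ is not a sum of commutators. Embed $\Gamma$ in a closed surface. Given integers $\ell>N\geq2$, set $q=e^{\pi i/\ell}$ and $t=e^{\pi i/(N\ell)}$. The $SU(N)$ Reshetikhin--Turaev theory of level $\ell-N$ associates with this surface a non-zero finite-dimensional vector space, see \cite{Tu3}, \cite{Bl}. A diagram $D$ in $\Gamma$, colored by the vector representation, acts on this space by an operator~$Z(D)$. These operators are multiplicative and satisfy $tZ(D_+)-t^{-1}Z(D_-)=zZ(D_0)$. A positive curl contributes $q^Nt^{-1}$, and a small circle contributes $\{N\}/z$.

Since $t$ is a root of unity, there are operators $W_\xi$, $\xi\in H_1(\Gamma;\ZZ)$, on a non-zero finite-dimensional space such that $W_0=1$ and $W_\xi W_{\xi'}=t^{\xi\cdot\xi'}W_{\xi+\xi'}$. Here $\xi\cdot\xi'$ is the intersection number. Let $w(D)$ be the sum of the signs of the crossings of $D$, and let $[D]$ be its homology class. Then $w(DD')=w(D)+w(D')+[D]\cdot[D']$. Therefore
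$$D\mapsto t^{w(D)}\,Z(D)\otimes W_{[D]}$$
is multiplicative. It satisfies the relations of $S$ with $v=q^{-N}$.

Suppose that $1$ is a sum of commutators in~$S$. Clearing denominators, we find a non-zero polynomial $g(q,v)$ which is a sum of commutators in the skein algebra over $\QQ[q^{\pm1},v^{\pm1},z^{-1}]$. Taking traces in the representations above, we get $g(e^{\pi i/\ell},e^{-\pi iN/\ell})=0$ for all $\ell>N\geq2$. These points are Zariski dense in the plane, a contradiction.
\end{proof}

\section{Ascending lifts}\label{lifts}

\subsection{The lift of a path}\label{ascending}
Fix a trivialization of the tangent bundle of $\Gamma$ compatible with the orientation. An immersed loop $a$ then has a rotation number $\rot(a)\in\ZZ$, and a counterclockwise curl adds $1$ to it. We require generic paths to have prescribed tangent directions at their endpoints. Their rotation numbers are then integers, defined up to an additive constant for each pair of endpoints. The choice of the constants will not matter.

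Turn a generic path $b$ into a diagram $D_b$ by letting the second passage through each self-intersection go over the first. The sign of the crossing $r$ of $D_b$ is~$\eta_r$. In the relative skein module, set
$$\langle b\rangle=v^{\rot(b)}D_b.$$

\begin{lemma}\label{lift}
The element $\langle b\rangle$ depends only on the homotopy class of~$b$. The resulting $F$-linear map $b\mapsto\langle b\rangle$, defined on linear combinations of homotopy classes of paths with given endpoints, is injective.
\end{lemma}

\begin{proof}
Homotopic generic paths are related by isotopies and the three flat Reidemeister moves. The height increases along $D_b$, so the second and third flat moves lift to Reidemeister moves of~$D_b$. They preserve $\rot(b)$. A counterclockwise curl gives a positive crossing in $D_b$, and a clockwise curl gives a negative one. In both cases the change of $D_b$ is compensated by the change of $v^{\rot(b)}$.

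The closure of $\langle b\rangle$ lies in $S_R(\widehat\Gamma)$ and has symbol~$\widehat b$. These symbols are linearly independent, which proves the second claim.
\end{proof}

\subsection{Crossing an annulus}\label{crossing}
Consider an annulus with an oriented core and an arc $c_0$ going straight across it. Let $\varepsilon$ be the intersection sign of the core and~$c_0$. For $n\in\ZZ$, let $c_n$ be the arc with the same endpoints which spirals $n$ times in the direction of the core. Morton's formula \cite{Mo2} (see also \cite{MS}) states that, in the relative skein module of the annulus,
\begin{equation}\label{morton}
P_n\,c_0-c_0\,P_n=\varepsilon\,\{n\}\,c_n\qquad(n\geq1).
\end{equation}
The cases $\varepsilon=1$ and $\varepsilon=-1$ are exchanged by the half-turn about the core.

The following lemma is the main step of the paper. It says that, on ascending lifts, the commutator with $P_n(\alpha)$ has no terms beyond the classical ones.

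\begin{lemma}\label{key}
For any simple loop $\alpha$, any $n\geq1$, and any path $b$,
$$\Big[\frac{n}{\{n\}}\,P_n(\alpha),\,\langle b\rangle\Big]=v^{-n\rot(\alpha)}\,\langle\alpha^n\cdot b\rangle .$$
\end{lemma}

\begin{proof}
We may assume that $b$ is generic, is transversal to $\alpha$, and has no self-intersections on~$\alpha$. Let $p_1,\dots,p_m$ be the points of $\alpha\cap b$, in their order along~$b$. A narrow annulus $U$ around $\alpha$ meets $b$ in $m$ disjoint segments going straight across~$U$. For $0\leq j\leq m$, let $E_j$ be obtained by superimposing $P_n(\alpha)$, drawn in $U$, on $D_b$ so that it passes over the first $j$ segments and under the others. Then $E_m=P_n(\alpha)D_b$ and $E_0=D_bP_n(\alpha)$.

Realize $D_b$ in $\Gamma\times[0,1]$ with increasing height. There is an interval of heights $J$ such that $U\times J$ contains the $j$-th segment and misses the other ones. Both $E_j$ and $E_{j-1}$ are obtained by placing $P_n$ in $U\times J$, respectively above and below that segment. Applying \eqref{morton} in $U\times J$, we get
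$$E_j-E_{j-1}=\varepsilon_{p_j}(\alpha,b)\,\{n\}\,D^j,$$
where $D^j$ is obtained from $D_b$ by replacing the $j$-th segment with the spiral~$c_n$. The spiral has no self-crossings. It passes over the segments with smaller indices and under those with greater indices. Hence $D^j=D_{b_j}$, where $b_j$ is a generic path homotopic to $b_{<p_j}\,\alpha_{p_j}^n\,b_{>p_j}$. Clearly, $\rot(b_j)=\rot(b)+n\rot(\alpha)$. Summing over $j$ and multiplying by $v^{\rot(b)}$, we obtain
$$[P_n(\alpha),\langle b\rangle]=\{n\}\,v^{-n\rot(\alpha)}\sum_{j=1}^m\varepsilon_{p_j}(\alpha,b)\,\langle b_j\rangle.$$
The loop $\alpha^n$ passes $n$ times through each $p_j$, so that $\alpha^n\cdot b=n\sum_j\varepsilon_{p_j}(\alpha,b)\,b_j$. This gives the claim.
\end{proof}

\subsection{Quantizations}
Recall that $X\in S$ quantizes $x\in M\otimes F$ if $[X,\langle b\rangle]=\langle x\cdot b\rangle$ for all paths~$b$. This condition is $F$-linear in the pair $(x,X)$.

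\begin{lemma}\label{pairs}
Suppose that $X$ quantizes $x$ and $Y$ quantizes $y$. Then:
\begin{enumerate}
\item[(i)] $[X,Y]$ quantizes $[x,y]$;
\item[(ii)] $X$ is a scalar if and only if $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{action},
$$[[X,Y],\langle b\rangle]=[X,\langle y\cdot b\rangle]-[Y,\langle x\cdot b\rangle]=\langle x\cdot(y\cdot b)-y\cdot(x\cdot b)\rangle=\langle[x,y]\cdot b\rangle .$$
This proves (i). If $X$ is a scalar, then $\langle x\cdot e_i\rangle=0$ for all $i$, and $x=0$ by Lemmas~\ref{lift} and~\ref{faithful}. Conversely, if $x=0$, then $[X,\widehat e_i]=0$ for all~$i$. By \eqref{expand} and Lemma~\ref{detect}, $X$ is a scalar in $S_K$, and hence in~$S$.
\end{proof}

\subsection{Removing the rotation numbers}\label{grading}
Let $\mathfrak f$ be the free Lie algebra over $\QQ$ whose generators are the pairs $(\alpha,n)$, where $\alpha$ is an isotopy class of simple loops and $n\geq1$. We grade $\mathfrak f$ by giving $(\alpha,n)$ the degree $n\rot(\alpha)$. Define homomorphisms of Lie algebras $C:\mathfrak f\to M$ and $Q:\mathfrak f\to S$ by
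$$C(\alpha,n)=\alpha^n,\qquad Q(\alpha,n)=\frac{n}{\{n\}}\,P_n(\alpha).$$
The image of $C$ is $\s$. Lemmas~\ref{key} and~\ref{pairs}(i) show that
\begin{equation}\label{homog}
v^rQ(f)\ \text{ quantizes }\ C(f)\qquad\text{for all $f\in\mathfrak f$ of degree $r$.}
\end{equation}

\begin{lemma}\label{graded}
The kernel of $C$ is a graded ideal of $\mathfrak f$, and $Q$ carries it to the scalars.
\end{lemma}

\begin{proof}
The map $X\mapsto-\overline X$ is an automorphism of the Lie algebra $S$ over~$\QQ$. It fixes each $Q(\alpha,n)$, because $\overline{P_n}=P_n$ and $\overline{\{n\}}=-\{n\}$. Hence it fixes $Q(\mathfrak f)$ pointwise.

Suppose that $C(f)=0$, and write $f=\sum_rf_r$ with $f_r$ of degree~$r$. By \eqref{homog}, $\sum_rv^rQ(f_r)$ quantizes $0$, and so is a scalar. Applying the automorphism above, we see that $\sum_rv^{-r}Q(f_r)$ is also a scalar. It quantizes $\sum_rv^{-2r}C(f_r)$, which therefore vanishes. The vectors $C(f_r)$ have rational coordinates, so $C(f_r)=0$ for all~$r$. By \eqref{homog} and Lemma~\ref{pairs}(ii), each $Q(f_r)$ is a scalar.
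\end{proof}

In particular, $\s$ inherits a grading in which $\alpha^n$ has degree $n\rot(\alpha)$.

\section{The Kauffman bracket}\label{brac}

\subsection{Basics}
The algebra $\K$ and its relative modules are defined by unoriented diagrams and Kauffman's relations. A crossing equals $A$ times one smoothing plus $A^{-1}$ times the other, and a small circle equals $-A^2-A^{-2}$. For a positive crossing of oriented strands, the smoothing with coefficient $A$ is the oriented one. A positive curl contributes the factor $\lambda=-A^3$.

A \emph{multicurve} is a possibly empty disjoint union of unoriented non-contractible embedded circles. The isotopy classes of multicurves form a basis of the skein algebra of any oriented surface, over any ring of coefficients. We also use the following theorem of Przytycki and Sikora \cite{PS}: for a closed connected oriented surface, the center of the skein algebra over $\QQ(A)$ consists of the scalars.

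\begin{lemma}\label{transparent}
If $X\in\K$ satisfies $Xe=eX$ for all arcs $e$ in $\Gamma$, then $X$ is a scalar.
\end{lemma}

\begin{proof}
Glue a one-holed torus to each component of $\partial\Gamma$, and call the resulting closed surface~$\Phi$. Non-isotopic multicurves in $\Gamma$ remain non-isotopic multicurves in $\Phi$, so $\K\subset\K(\Phi)$. A multicurve $L\subset\Phi$ can be made transversal to the graph $G$ of Section~\ref{system} and disjoint from its vertex. After a further isotopy, $L$ meets $\Gamma$ in finitely many disjoint arcs. Lift $L$ to $\Phi\times[0,1]$ so that these arcs lie at distinct heights. We can then move $X$ from the top to the bottom, passing one arc at a time. Hence $XL=LX$. So $X$ is central in $\K(\Phi)$, and is a scalar.
\end{proof}

\subsection{Ascending lifts}
For a generic path $b$, set $\langle b\rangle_A=\lambda^{-\rot(b)}D_b$. As in Lemma~\ref{lift}, this element of the relative Kauffman bracket module depends only on the homotopy class of~$b$.

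\begin{lemma}\label{keyA}
Let $\alpha$ be a simple loop, $n\geq1$, and $r=n\rot(\alpha)$. For any path $b$,
$$\Big[\frac{n\,T_n(\alpha)}{A^n-A^{-n}},\,\langle b\rangle_A\Big]=\big\langle(\lambda^{r}\alpha^n+\lambda^{-r}\alpha^{-n})\cdot b\big\rangle_A .$$
\end{lemma}

\begin{proof}
We use the notation of Section~\ref{crossing}. The core of the annulus crosses each $c_j$ once. Placing the core over $c_j$ gives $A^{\varepsilon}c_{j+1}+A^{-\varepsilon}c_{j-1}$. By the definition of $T_n$, placing $T_n$ of the core over $c_0$ gives $A^{\varepsilon n}c_n+A^{-\varepsilon n}c_{-n}$. Placing it under $c_0$ gives the same expression with $A$ inverted. The difference is
$$\varepsilon\,(A^n-A^{-n})\,(c_n-c_{-n}).$$
Use this formula instead of \eqref{morton} in the proof of Lemma~\ref{key}. The spirals $c_{\pm n}$ change the rotation number of $b$ by $\pm r$, which accounts for the factors $\lambda^{\pm r}$. The minus sign in front of $c_{-n}$ agrees with the equality $\varepsilon_p(\alpha^{-1},b)=-\varepsilon_p(\alpha,b)$.
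\end{proof}

\section{Proof of Theorems \ref{main}--\ref{cobracket} and closed surfaces}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}
By Lemma~\ref{graded}, $Q$ induces a homomorphism of Lie algebras $\s\to S/F$ with the required values on the generators. We check that its $F$-linear extension is injective. Choose homogeneous elements $f_j\in\mathfrak f$, of degrees $r_j$, such that the vectors $x_j=C(f_j)$ form a basis of~$\s$. A finite sum $\sum_jc_jQ(f_j)$ with $c_j\in F$ quantizes $\sum_jc_jv^{-r_j}x_j$. If the first sum is a scalar, then the second vanishes by Lemma~\ref{pairs}(ii), and all $c_j$ are zero. \qed

\subsection{Proof of Theorem~\ref{envelop}}\label{proofenv}
Let $\tau$ be a normalized trace on $S$, provided by Lemma~\ref{trace}. The map $f\mapsto Q(f)-\tau(Q(f))$ is a homomorphism of Lie algebras $\mathfrak f\to S$, because $\tau$ vanishes on commutators. By Lemma~\ref{graded}, it annihilates the kernel of~$C$. So it induces an algebra homomorphism $\psi:U(\s)\otimes F\to S$.

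The image of $\psi$ is the subalgebra generated by all $P_n(\alpha)$. The skein algebra of the annulus over $F$ is generated by the elements $P_n$ associated with the two orientations of the core, see \cite{Tu1}, \cite{Mo2}. The diagrams in an annulus with contractible core are scalars. Hence the image of $\psi$ is the subalgebra described in the theorem.

By the definition of $P_n$, the element $hQ(\alpha,n)$ lies in $S_R$ and has symbol~$\alpha^n$. Also, $hQ([f,g])=h^{-1}[hQ(f),hQ(g)]$. It follows by induction that, for all $f\in\mathfrak f$, the element $hQ(f)$ lies in $S_R$ and has symbol $C(f)$ plus a constant. Take the elements $f_j$ and $x_j$ from Section~\ref{proofmain}, and order them. The ordered monomials in the $hQ(f_j)$ have linearly independent symbols. So the ordered monomials in the $Q(f_j)$ are linearly independent over~$F$. Adding scalars to the $Q(f_j)$ changes these monomials in a triangular way. Therefore the ordered monomials in the $\psi(x_j)$ are linearly independent, and $\psi$ is injective by the Poincar\'e--Birkhoff--Witt theorem. \qed

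\subsection{Proof of Theorem~\ref{kauffman}}\label{proofkauf}
Let $f$ be a Lie polynomial with rational coefficients which vanishes on certain generators $\alpha_j^{n_j}+\alpha_j^{-n_j}$ of~$\s^+$. Let $X\in\K$ be the value of $f$ on the elements $n_jT_{n_j}(\alpha_j)/(A^{n_j}-A^{-n_j})$. We must show that $X$ is a scalar.

Since $\s$ is graded, multiplication by $\lambda^r$ in each degree $r$ is an automorphism $\theta$ of the Lie algebra $\s\otimes\QQ(A)$. The right-hand side in Lemma~\ref{keyA} is $\langle\theta(\alpha^n+\alpha^{-n})\cdot b\rangle_A$. Let $x$ be the value of $f$ on the elements $\theta(\alpha_j^{n_j}+\alpha_j^{-n_j})$. The computation proving Lemma~\ref{pairs}(i) gives $[X,\langle b\rangle_A]=\langle x\cdot b\rangle_A$ for all paths~$b$. But $x=\theta(0)=0$. So $X$ commutes with all arcs, and is a scalar by Lemma~\ref{transparent}. This proves the first claim.

The skein algebra of a closed surface containing $\Gamma$ has non-zero finite-dimensional representations for infinitely many roots of unity $A$, see \cite{BHMV}. As in Lemma~\ref{trace}, it follows that $\K$ has a normalized trace. Subtracting this trace as in Section~\ref{proofenv}, we get an algebra homomorphism $U(\s^+)\otimes\QQ(A)\to\K$. Its image contains all simple loops, and therefore all multicurves. \qed

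\subsection{Proof of Theorem~\ref{cobracket}}
The first sentence of the theorem follows from Lemma~\ref{pairs}, and the inclusion $\s\subset\mathfrak q$ follows from \eqref{homog}. Suppose that $X$ quantizes $x\in M$. We prove that $\nu(x)=0$.

Normalize the rotation numbers so that $\rot(e_i)=0$. Then $\langle e_i\rangle=e_i$ is fixed by the mirror involution. Applying this involution to the equality $[X,e_i]=\langle x\cdot e_i\rangle$ and subtracting, we get
\begin{equation}\label{mirror}
[X+\overline X,e_i]=\langle x\cdot e_i\rangle-\overline{\langle x\cdot e_i\rangle}.
\end{equation}
We close both sides in $\Gamma_i$. For a generic path $b$, the diagram $\overline{D_b}$ is obtained from $D_b$ by switching all the crossings, and we may switch them one at a time. This shows that the closure of $\langle b\rangle-\overline{\langle b\rangle}$ lies in $hS_R(\Gamma_i)$. After division by $h$, it has the symbol
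\begin{equation}\label{symb}
\sum_{r\in\#b}\eta_r\,b^r\,\widehat{b_r}+(\text{a constant})\,\widehat b .
\end{equation}
Here $b^r\in M$. The constant collects the contributions of the contractible loops $b^r$ and of the factors $v^{\pm\rot(b)}$.

In particular, $[X+\overline X,\widehat e_i]\in hS_R(\Gamma_i)$ for all~$i$. By \eqref{expand} and Lemma~\ref{detect}, $X+\overline X=c+Y$ for some $c\in K$ and $Y\in S_R$. Let $g$ be the homogeneous quadratic part of the symbol of~$Y$, and set
$$\gamma=\sum_y\frac{\partial g}{\partial y}\otimes y\in M\otimes M\otimes\QQ(u).$$
This tensor is symmetric.

Divide the closure of \eqref{mirror} by $h$, pass to symbols, and retain the terms of degree one in the variables from $M(\Gamma)$. By Lemma~\ref{detect}, the left-hand side gives the image of $\gamma$ under the map $y'\otimes y\mapsto y'\otimes(y\cdot e_i)$. By \eqref{symb} and Lemma~\ref{munu}, the right-hand side gives the image of $-\nu(x)$ under the same map. This holds for all $i$, so Lemma~\ref{faithful} yields $\gamma=-\nu(x)$. Since $\nu(x)$ is skew-symmetric, $\nu(x)=0$. \qed

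\subsection{Closed surfaces}
Let $\Phi$ be a closed connected oriented surface, and let $\Gamma\subset\Phi$ be the complement of an open disk. The skein algebras of $\Phi$ are quotients of those of~$\Gamma$. So Theorem~\ref{kauffman} presents $\K(\Phi)$ as a quotient of $U(\s^+(\Gamma))\otimes\QQ(A)$.

Let $p\geq3$ be odd and let $A\in\mathbb C$ be a primitive $2p$-th root of unity. The Kauffman bracket skein algebra of $\Phi$ at this value of $A$ acts on the finite-dimensional Witten--Reshetikhin--Turaev space $V_p(\Phi)$, see \cite{BHMV}. This action is irreducible \cite{BW}. Let $Z(\alpha)$ be the operator associated with a simple loop $\alpha$ in~$\Gamma$. Let $\mathfrak t\subset\s^+(\Gamma)$ be the Lie subalgebra generated by the elements $\alpha+\alpha^{-1}$.

\begin{theor}\label{wrt}
For all $p$ and $A$ as above, the map carrying $\alpha+\alpha^{-1}$ to the traceless part of $Z(\alpha)/(A-A^{-1})$ extends to an irreducible representation of the Lie algebra $\mathfrak t$ on $V_p(\Phi)$.
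\end{theor}

\begin{proof}
Let $f$ be a Lie polynomial with rational coefficients vanishing on certain generators $\alpha_j+\alpha_j^{-1}$. By Theorem~\ref{kauffman}, the value of $f$ on the elements $\alpha_j/(A-A^{-1})$ is a scalar in~$\K$. This value is defined over the ring $\QQ[A^{\pm1},(A-A^{-1})^{-1}]$. The multicurves form a basis over this ring, so the value is a scalar there too, and we may specialize~$A$. Thus $f$ takes a scalar value on the traceless parts of the operators $Z(\alpha_j)/(A-A^{-1})$. This value is traceless, and hence is zero. So we have a representation of~$\mathfrak t$. A subspace invariant under $\mathfrak t$ is invariant under all $Z(\alpha)$, and therefore under the whole skein algebra. This gives irreducibility.
\end{proof}

\subsection{Example}
We test Theorem~\ref{main} on a relation in the one-holed torus $\Gamma$, and show that the hole is needed. Let $\alpha,\beta$ be simple loops in the homology classes $(1,0)$ and $(1,2)$, crossing twice with positive sign. Let $\beta_{i,j}$ be obtained by inserting $\alpha^i$ and $\alpha^j$ into $\beta$ at the two crossings. Set $d_n=[\alpha^n,-]$. Then
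$$d_n\beta_{i,j}=n\,(\beta_{i+n,j}+\beta_{i,j+n}).$$
So $d_n/n$ acts as the $n$-th power sum of two commuting shifts. Newton's identity for two variables gives the relation
\begin{equation}\label{newton}
(4d_3-9d_1d_2+6d_1^3)\,\beta=0\quad\text{in }\s(\Gamma).
\end{equation}

By Theorem~\ref{main}, the corresponding expression is a scalar in $S(\Gamma)$. We check this in the skein algebra of the closed torus. By \cite{MS}, the power sums $P_\xi$, indexed by the non-zero $\xi\in\ZZ^2$, are linearly independent and non-scalar there, and $[P_\xi,P_{\xi'}]=\{\det(\xi,\xi')\}P_{\xi+\xi'}$. The commutator with $nP_n(\alpha)/\{n\}$ therefore carries $P_{(j,2)}$ to $n(q^n+q^{-n})P_{(j+n,2)}$. The left-hand side of \eqref{newton} becomes $P_{(4,2)}/z$ times
$$12(q^3+q^{-3})-18(q+q^{-1})(q^2+q^{-2})+6(q+q^{-1})^3=0,$$
in agreement with the theorem.

In the closed torus the two shifts coincide, and Goldman's bracket satisfies the additional relation $(d_2-d_1^2)\beta=0$. The corresponding skein expression is $P_{(3,2)}/z$ times $2(q^2+q^{-2})-(q+q^{-1})^2=z^2$, which is not a scalar. So Theorem~\ref{main} does not hold for the closed torus.

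\begin{thebibliography}{BHMV}

\bibitem[Bl]{Bl} C. Blanchet, \emph{Hecke algebras, modular categories and 3-manifolds quantum invariants.} Topology 39 (2000), 193--223.

\bibitem[BHMV]{BHMV} C. Blanchet, N. Habegger, G. Masbaum, P. Vogel, \emph{Topological quantum field theories derived from the Kauffman bracket.} Topology 34 (1995), 883--927.

\bibitem[BW]{BW} F. Bonahon, H. Wong, \emph{The Witten--Reshetikhin--Turaev representation of the Kauffman bracket skein algebra.} Proc. Amer. Math. Soc. 144 (2016), 2711--2724.

\bibitem[Br]{Br} J. Brundan, \emph{Representations of the oriented skein category.} arXiv:1712.08953.

\bibitem[Ch]{Ch} M. Chas, \emph{Combinatorial Lie bialgebras of curves on surfaces.} Topology 43 (2004), 543--568.

\bibitem[CK]{CK} M. Chas, A. Kabiraj, \emph{The Lie bracket of undirected closed curves on a surface.} arXiv:1910.08991.

\bibitem[Co]{Co} J. Cooke, \emph{Excision of skein categories and factorisation homology.} Adv. Math. 414 (2023), 108848.

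\bibitem[De]{De} P. Deligne, \emph{La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel.} Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

\bibitem[FG]{FG} C. Frohman, R. Gelca, \emph{Skein modules and the noncommutative torus.} Trans. Amer. Math. Soc. 352 (2000), 4877--4888.

\bibitem[Go]{Go} W. M. Goldman, \emph{Invariant functions on Lie groups and Hamiltonian flows of surface group representations.} Invent. Math. 85 (1986), 263--302.

\bibitem[HP]{HP} J. Hoste, J. H. Przytycki, \emph{Homotopy skein modules of orientable 3-manifolds.} Math. Proc. Cambridge Philos. Soc. 108 (1990), 475--488.

\bibitem[KT]{KT} H. Karuo, S. Tsuji, \emph{Quantized necklace Lie algebras, graded quotients of HOMFLYPT skein algebras, and formality for genus $0$ surfaces.} arXiv:2611.38603.

\bibitem[KK1]{KK1} N. Kawazumi, Y. Kuno, \emph{The logarithms of Dehn twists.} Quantum Topol. 5 (2014), 347--423.

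\bibitem[KK2]{KK2} N. Kawazumi, Y. Kuno, \emph{Intersection of curves on surfaces and their applications to mapping class groups.} Ann. Inst. Fourier 65 (2015), 2711--2762.

\bibitem[Mo1]{Mo1} H. R. Morton, \emph{Skein theory and the Murphy operators.} J. Knot Theory Ramifications 11 (2002), 475--492.

\bibitem[Mo2]{Mo2} H. R. Morton, \emph{Power sums and Homfly skein theory.} Geom. Topol. Monogr. 4 (2002), 235--244.

\bibitem[MS]{MS} H. R. Morton, P. Samuelson, \emph{The HOMFLYPT skein algebra of the torus and the elliptic Hall algebra.} Duke Math. J. 166 (2017), 801--854.

\bibitem[Pr]{Pr} J. H. Przytycki, \emph{Skein module of links in a handlebody.} Topology '90, de Gruyter, Berlin, 1992, 315--342.

\bibitem[PS]{PS} J. H. Przytycki, A. S. Sikora, \emph{Skein algebras of surfaces.} Trans. Amer. Math. Soc. 371 (2019), 1309--1332.

\bibitem[Ts]{Ts} S. Tsuji, \emph{A formula for the action of Dehn twists on HOMFLY-PT skein modules and its applications.} arXiv preprint, 2018.

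\bibitem[Tu1]{Tu1} V. Turaev, \emph{The Conway and Kauffman modules of a solid torus.} Zap. Nauchn. Sem. LOMI 167 (1988), 79--89.

\bibitem[Tu2]{Tu2} V. Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces.} Ann. Sci. \'Ecole Norm. Sup. (4) 24 (1991), 635--704.

\bibitem[Tu3]{Tu3} V. Turaev, \emph{Quantum invariants of knots and 3-manifolds.} de Gruyter, Berlin, 1994.

\bibitem[Tu4]{Tu4} V. Turaev, \emph{Loops in surfaces and star-fillings.} arXiv preprint, 2019.

\bibitem[Wo]{Wo} S. Wolpert, \emph{On the symplectic geometry of deformations of a hyperbolic surface.} Ann. of Math. (2) 117 (1983), 207--234.

\end{thebibliography}

\end{document}
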